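\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sg}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Duplication and the elliptic gamma cocycle]
{The duplication formula and the elliptic gamma cocycle of
$\SL(3,\Z)\ltimes\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Varchenko showed that the elliptic gamma function obeys modular
three-term relations, and that it defines a 1-cocycle of
$G=\SL(3,\Z)\ltimes\Z^3$ with non-zero class in $H^3(G,\Z)$. We give short
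proofs of both statements, starting from the infinite product. The modular
relation, including its cubic polynomial, is obtained from the duplication
formula by Herglotz's trick. Neither the modularity of theta functions nor
any integral is used. The cocycle is given by one formula on the whole
group, so that no relations between generators have to be checked.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ex(z)=e^{2\pi iz}$. For periods $\tau,\sigma$ in the upper half
plane, the {\em elliptic gamma function} of Ruijsenaars \cite{R} is
\begin{equation}\label{e-def}
\Gamma(z,\tau,\sigma)=\prod_{j,k=0}^\infty
\frac{1-\ex((j+1)\tau+(k+1)\sigma-z)}{1-\ex(j\tau+k\sigma+z)}\,.
\end{equation}
Felder and Varchenko \cite{FV} discovered that, with $Q$ a cubic polynomial
in $z$,
\[
\Gamma(z/\sigma,\tau/\sigma,-1/\sigma)=e^{\pi iQ(z;\tau,\sigma)}\,
\Gamma((z-\sigma)/\tau,-1/\tau,-\sigma/\tau)\,\Gamma(z,\tau,\sigma)
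\]
(\cite{FV}, Theorem 4.1). From this they derived their main result
(\cite{FV}, Theorem 7.2): modulo exponentials of polynomials, gamma and
theta functions are the values on generators of a non-trivial 1-cocycle of
$G=\SL(3,\Z)\ltimes\Z^3$. We prove both theorems here, for periods in either
half plane. They are Theorems \ref{t-mod} and \ref{t-coc} below.

Several proofs of the modular relation are known. In \cite{FV}, the modular
transformations of Jacobi's theta function and Dedekind's eta function are
used to show that the quotient of the two sides has three periods. Narukawa
\cite{N} compares two evaluations of a contour integral for the triple sine
function, and Lei and Li \cite{LL} use a double Mellin transform. Our argument
needs none of these tools. The quotient of the gamma functions has no zeros
or poles, so it has an entire logarithm. By the duplication formula, the
fourth derivative of this logarithm is $1/16$ times a sum of eight of its own
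values, and therefore vanishes. Comparing coefficients then produces $Q$.
The transformation law of the theta function comes out as a corollary.

The cocycle property is proved in \cite{FV} by testing the prescribed values
against the relations of a presentation of $G$. Felder, Henriques, Rossi and
Zhu \cite{FHRZ} gave a geometric version, which is the work closest to ours.
They attach gamma functions to pairs of oriented planes through the origin, on
domains that depend on the orientations. Translations are accounted for by a
second family of functions and by compatibility identities between the two
families. We use instead unoriented affine planes that avoid the lattice,
which we call {\em walls}. The whole group $G$ permutes the walls, so one
family of functions suffices, and one formula covers all signs of the
imaginary parts of the periods. The cocycle is
\[
u(g)=\Gamma_{W,C}/\Gamma_{gW,C},
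\]
where $W$ is a fixed wall and $C$ is any wall that is parallel to neither $W$
nor $gW$.

The following ingredients are borrowed. The duplication formula is in
\cite{FV2}. Estimating a function by its own duplication formula is
Herglotz's trick for the cotangent \cite{AZ}, and Artin \cite{A} treats
Euler's gamma function in this way. Formula \eqref{e-AB}, Lemma \ref{l-fac}
and Corollary \ref{c-three} are affine, unoriented forms of the definition
and results of \cite{FHRZ}, Sect.~3; see also Morain \cite{Mo}, who allows
higher rank and rational shifts of the lattice, and Gray \cite{Gr}, who
applies multiplication formulae to a smoothed cocycle. Adjoining an auxiliary
element in general position is a standard device in the homology of linear
groups. The computation in \ref{ss-trans} is that of \cite{FV}. What appears
to be new is the derivation of modularity from duplication, and the
construction of the cocycle from walls. We prove everything that we use about
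$\Gamma$.

Sect.~\ref{s-gamma} collects the formal properties of the product
\eqref{e-def}. The three-term relations are proved in Sect.~\ref{s-mod}.
Walls are introduced in Sect.~\ref{s-walls}, and the cocycle is the subject of
Sect.~\ref{s-coc}.

\section{Theta and gamma functions}\label{s-gamma}

\subsection{Elementary identities}
For $\im\tau>0$ let
\[
\theta_0(z,\tau)=\prod_{j=0}^\infty(1-\ex((j+1)\tau-z))(1-\ex(j\tau+z)).
\]
As in \cite{FV}, the functions are defined for all $\tau,\sigma\in\C-\R$ by
the rules $\theta_0(z,-\tau)=\theta_0(z+\tau,\tau)^{-1}$ and
\begin{equation}\label{e-ext}
\Gamma(z,-\tau,\sigma)=\frac1{\Gamma(z+\tau,\tau,\sigma)},\qquad
\Gamma(z,\tau,-\sigma)=\frac1{\Gamma(z+\sigma,\tau,\sigma)}.
\end{equation}
Both functions have period 1 in each argument, $\Gamma$ is symmetric in
$\tau,\sigma$, and
\begin{gather}
\frac{\Gamma(z+\sigma,\tau,\sigma)}{\Gamma(z,\tau,\sigma)}=\theta_0(z,\tau),
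\qquad
\frac{\theta_0(z+\tau,\tau)}{\theta_0(z,\tau)}=-\ex(-z),\label{e-diff}\\
\Gamma(z,\tau,\sigma)\,\Gamma(\tau+\sigma-z,\tau,\sigma)=1.\label{e-refl}
\end{gather}
For $\im\tau,\im\sigma>0$ these identities follow by cancelling factors, and
they are preserved by the rules for changing signs.

\subsection{A product formula for all non-real periods}
Let $s(\tau)=\sgn\im\tau$. For $j\in\Z$ let $\sg j=1$ if $j\geq1$ and
$\sg j=-1$ if $j\leq0$, so that $\sg{1-j}=-\sg j$. Fix any $0<a,b<1$. Then, for
all $\tau,\sigma\in\C-\R$,
\begin{equation}\label{e-prod}
\begin{gathered}
\Gamma(z,\tau,\sigma)=\prod_{j,k\in\Z}
\bigl(1-\ex(\epsilon_{jk}(j\tau+k\sigma-z))\bigr)^{d_{jk}},\\
d_{jk}=\tfrac12\bigl(\sg j s(\sigma)+\sg k s(\tau)\bigr),\qquad
\epsilon_{jk}=s\bigl((j-a)\tau+(k-b)\sigma\bigr).
\end{gathered}
\end{equation}
Factors with exponent zero are always omitted. For the others we have
$\epsilon_{jk}=\sg js(\tau)=\sg ks(\sigma)$. Thus the product does not depend
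on $a,b$, and it converges absolutely and locally uniformly.

If $\im\tau,\im\sigma>0$, the quadrants $j,k\geq1$ and $j,k\leq0$ in
\eqref{e-prod} give the numerator and the denominator of \eqref{e-def}. The
substitution $\tau\to-\tau$, $j\to1-j$ keeps $\epsilon_{jk}$, reverses the sign
of $d_{jk}$ and replaces $z$ by $z+\tau$, and similarly for $\sigma$. So the
product obeys \eqref{e-ext}, which proves \eqref{e-prod} in all cases.

\subsection{The duplication formula}
We have
\begin{equation}\label{e-dup}
\Gamma(z,\tau,\sigma)=\prod_{m\in\{0,1\}^3}
\Gamma\Bigl(\frac{z+m_1\tau+m_2\sigma+m_3}2,\tau,\sigma\Bigr).
\end{equation}
Indeed, expand the right-hand side by \eqref{e-prod} and put $J=2j-m_1$,
$K=2k-m_2$. Then $(J,K)$ runs once over $\Z^2$, and $\sg J=\sg j$,
$\sg K=\sg k$. By $(1-y)(1+y)=1-y^2$, the two factors with $m_3=0,1$ multiply
to the factor of index $(J,K)$ on the left.

\section{The three-term relations}\label{s-mod}

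\begin{thm}[Felder--Varchenko]\label{t-mod}
Let $\tau$, $\sigma$, $\sigma/\tau$ and $\tau+\sigma$ be non-real, and put
\[
Q(z;\tau,\sigma)=\frac{4w^3-(\tau^2+\sigma^2+1)w}{12\,\tau\sigma},\qquad
w=z-\frac{\tau+\sigma-1}2.
\]
Then $\Gamma(z,\tau+1,\sigma)=\Gamma(z,\tau,\sigma+1)=\Gamma(z,\tau,\sigma)$
and
\begin{align}
\Gamma(z,\tau,\sigma)&=
\Gamma(z,\tau+\sigma,\sigma)\,\Gamma(z+\tau,\tau,\tau+\sigma),\label{e-m1}\\
\Gamma\Bigl(\frac z\sigma,\frac\tau\sigma,-\frac1\sigma\Bigr)&=
e^{\pi iQ(z;\tau,\sigma)}\,
\Gamma\Bigl(\frac{z-\sigma}\tau,-\frac1\tau,-\frac\sigma\tau\Bigr)
\Gamma(z,\tau,\sigma),\label{e-m2}\\
\Gamma\Bigl(\frac z\tau,-\frac1\tau,\frac\sigma\tau\Bigr)&=
e^{\pi iQ(z;\tau,\sigma)}\,
\Gamma\Bigl(\frac{z-\tau}\sigma,-\frac\tau\sigma,-\frac1\sigma\Bigr)
\Gamma(z,\tau,\sigma).\label{e-m3}
\end{align}
\end{thm}

Expanding $Q$ in powers of $z$ gives the expression in \cite{FV}. We first
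prove \eqref{e-m2} in its symmetric form. For non-zero $x_1,x_2,x_3$ with
pairwise non-real ratios, let
\[
F(z;x_1,x_2,x_3)=
\Gamma\Bigl(\frac z{x_3},\frac{x_1}{x_3},\frac{x_2}{x_3}\Bigr)
\Gamma\Bigl(\frac z{x_1},\frac{x_2}{x_1},\frac{x_3}{x_1}\Bigr)
\Gamma\Bigl(\frac z{x_2},\frac{x_3}{x_2},\frac{x_1}{x_2}\Bigr).
\]
We write $x(n)=n_1x_1+n_2x_2+n_3x_3$ for $n\in\R^3$.

\begin{proposition}\label{p-sym}
With $w=z-(x_1+x_2+x_3)/2$,
\[
F(z;x_1,x_2,x_3)=\exp\Bigl(-\pi i\,
\frac{4w^3-(x_1^2+x_2^2+x_3^2)w}{12\,x_1x_2x_3}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\chi_i(n)=\frac12\sg{n_i}s(x_{i+1}/x_{i+2})$, with indices modulo 3. By
\eqref{e-prod}, the order of the first factor of $F$ at a point $z$ is the sum
of $\chi_1(n)-\chi_2(n)$ over the $n\in\Z^3$ with $x(n)=z$. Only finitely many
terms are non-zero. The other two factors give $\chi_2-\chi_3$ and
$\chi_3-\chi_1$. Hence $F$ has no zeros or poles.

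Regard $F$ as a function $f(w)$. By \eqref{e-refl}, periodicity and
\eqref{e-dup},
\[
f(w)f(-w)=1,\qquad
f(w)=\prod_{\eta\in\{\pm1\}^3}f\Bigl(\frac w2+\frac{x(\eta)}4\Bigr).
\]
Pairing $\eta$ with $-\eta$ shows that $f(0)=1$. Therefore $f=e^h$ with $h$
entire and odd, and
\begin{equation}\label{e-h}
h(w)=\sum_{\eta\in\{\pm1\}^3}h\Bigl(\frac w2+\frac{x(\eta)}4\Bigr),
\end{equation}
since the two sides have the same exponential and both vanish at $0$.

Each disk $|w|\leq r$ with $r\geq|x_1|+|x_2|+|x_3|$ is sent into itself by the
eight maps $w\mapsto w/2+x(\eta)/4$. Differentiating \eqref{e-h} four times, we
get $\max|h^{(4)}|\leq\frac8{16}\max|h^{(4)}|$ on this disk. So $h^{(4)}=0$,
and $h(w)=\lambda w^3+\mu w$.

The coefficient of $w$ in \eqref{e-h} gives
$\mu=\frac34\lambda\sum x_i^2+4\mu$, that is,
$\mu=-\frac14\lambda\sum x_i^2$. Finally, the second factor of $F$ has period
$x_1$ and the third has period $x_2$, so \eqref{e-diff} yields
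\[
\frac{f(w+x_1+x_2)f(w)}{f(w+x_1)f(w+x_2)}=-\ex(-z/x_3).
\]
Taking logarithmic derivatives, $6\lambda x_1x_2=-2\pi i/x_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mod}]
Periodicity was noted in Sect.~\ref{s-gamma}. By \eqref{e-ext} and
\eqref{e-refl},
\[
\Gamma(-z,-\tau,-\sigma)=\Gamma(z,\tau,\sigma)^{-1},\qquad
\Gamma\Bigl(\frac z\tau,\frac\sigma\tau,-\frac1\tau\Bigr)=
\Gamma\Bigl(\frac{z-\sigma}\tau,-\frac1\tau,-\frac\sigma\tau\Bigr)^{-1}.
\]
So \eqref{e-m2} is Proposition \ref{p-sym} for $x=(\tau,\sigma,-1)$, and
\eqref{e-m3} is the case $x=(\sigma,\tau,-1)$.

The identity \eqref{e-m1} holds factor by factor. Expand its three gamma
functions, from left to right, by \eqref{e-prod} with
$(a,b)=(\frac13,\frac23)$, $(\frac13,\frac13)$, $(\frac23,\frac23)$. The
factors of respective indices $(j,k)$, $(j,k-j)$, $(j-k+1,k)$ are then powers
of the same expression. Their exponents match because
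$\sg{k-j}+\sg{j-k+1}=0$.
\end{proof}

\noindent{\bf Remark.} By \eqref{e-diff}, shifting $z$ by $x_3$ multiplies $F$
by
\[
\theta_0(z/x_1,x_2/x_1)\,\theta_0(z/x_2,x_1/x_2).
\]
Proposition \ref{p-sym} evaluates this product, which is the modular
transformation law of $\theta_0$.

\section{Gamma functions of pairs of walls}\label{s-walls}

\subsection{Definitions}
A {\em wall} is a plane $A=p+\R\beta+\R\gamma\subset\R^3$, with
$\beta,\gamma\in\Z^3$, that contains no point of $\Z^3$. For $n\in\Z^3$ set
\[
\chi_A(n)=\tfrac12\sgn\det(n-p,\beta,\gamma)\cdot
s\bigl(x(\beta)/x(\gamma)\bigr)=\pm\tfrac12.
\]
Here $x\in\C^3$ lies in the dense open set where $x(\beta),x(\gamma)$ are
linearly independent over $\R$. A change of the basis $\beta,\gamma$ multiplies
both signs by the sign of its determinant, so $\chi_A$ depends only on $A$ and
$x$.

Let $A,B$ be non-parallel walls. Choose $p\in A\cap B$ and a non-zero
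$\gamma\in\Z^3$ parallel to this line. Put $\epsilon_n=s(x(n-p)/x(\gamma))$ and
\begin{equation}\label{e-AB}
\Gamma_{A,B}(z,x)=\prod_{n\in\Z^3/\Z\gamma}
\Bigl(1-\ex\Bigl(\epsilon_n\frac{x(n)-z}{x(\gamma)}\Bigr)
\Bigr)^{\chi_A(n)-\chi_B(n)}.
\end{equation}
Absolute convergence follows from Lemma \ref{l-fac} below. The choices do not
matter. Moving $p$ along $A\cap B$, or reversing $\gamma$, changes no factor.
Multiplying $\gamma$ by an integer $r>0$ splits each factor according to
$1-y^r=\prod_{\zeta^r=1}(1-\zeta y)$. Clearly
$\Gamma_{B,A}=\Gamma_{A,B}^{-1}$.

\subsection{Reduction to ordinary gamma functions}
Given $p$ and $\gamma$, we can always choose $\alpha,\beta\in\Z^3$ so that
\begin{equation}\label{e-frame}
A=p+\R\beta+\R\gamma,\qquad B=p+\R\gamma+\R\alpha,\qquad
\det(\alpha,\beta,\gamma)>0.
\end{equation}

\begin{lemma}\label{l-fac}
Assume \eqref{e-frame}, and let $\Pi$ be the finite set of $\nu\in\Z^3$ such
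that $p-\nu=a\alpha+b\beta+c\gamma$ with $0\leq a,b,c<1$. Then
\[
\Gamma_{A,B}(z,x)=\prod_{\nu\in\Pi}\Gamma\Bigl(\frac{z-x(\nu)}{x(\gamma)},
\frac{x(\alpha)}{x(\gamma)},\frac{x(\beta)}{x(\gamma)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\tau=x(\alpha)/x(\gamma)$ and $\sigma=x(\beta)/x(\gamma)$. Each class in
$\Z^3/\Z\gamma$ is represented by $n=\nu+j\alpha+k\beta$ for unique $\nu\in\Pi$
and $j,k\in\Z$. Then $n-p=(j-a)\alpha+(k-b)\beta-c\gamma$, and $a,b\neq0$
because $\nu$ lies on neither wall. Hence
\[
\chi_A(n)=\tfrac12\sg js(\sigma),\quad
\chi_B(n)=-\tfrac12\sg ks(\tau),\quad
\epsilon_n=s\bigl((j-a)\tau+(k-b)\sigma\bigr).
\]
For fixed $\nu$, the product over $j,k$ is therefore \eqref{e-prod}.
\end{proof}

\begin{corollary}\label{c-three}
If the walls $A,B,C$ have linearly independent normals, then
$\Gamma_{A,B}\Gamma_{B,C}\Gamma_{C,A}=\ex(f)$ for some $f$ in
\[
P=\Q(x_1/x_3,x_2/x_3)[z/x_3].
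\]
\end{corollary}

\begin{proof}
Let $p$ be the common point of the walls. Choose $\alpha,\beta,\gamma\in\Z^3$
parallel to $B\cap C$, $C\cap A$, $A\cap B$, with positive determinant. Lemma
\ref{l-fac} applies to the three pairs, with $\alpha,\beta,\gamma$ permuted
cyclically and with the same $\Pi$. It gives
\[
\Gamma_{A,B}\Gamma_{B,C}\Gamma_{C,A}=
\prod_{\nu\in\Pi}F\bigl(z-x(\nu);x(\alpha),x(\beta),x(\gamma)\bigr).
\]
Now use Proposition \ref{p-sym}.
\end{proof}

\section{The cocycle}\label{s-coc}

\subsection{The main theorem}
We use the setting of \cite{FV}. The group $G=\SL(3,\Z)\ltimes\Z^3$ acts on
$\C\times\C^3$ by $(T,q)(z,x)=(z+x(q),Tx)$, and on functions by
$gf=f\circ g^{-1}$. It is generated by the elementary matrices
$e_{i,j}\colon x_i\mapsto x_i+x_j$, $i\neq j$, and the translations
$t_i\colon z\mapsto z+x_i$.

Let $N$ be the multiplicative group of functions that are holomorphic and
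nowhere zero on some dense open subset of $\C\times\C^3$, and homogeneous of
degree zero in $(z,x)$. Functions that agree on their common domain are
identified. Let $M=\ex(P)\subset N$. The exact sequences of $G$-modules
$1\to M\to N\to N/M\to1$ and $0\to\Z\to P\to M\to1$ have connecting
homomorphisms
\[
H^1(G,N/M)\xrightarrow{\ \delta_*\ }H^2(G,M)\xrightarrow{\ c\ }H^3(G,\Z).
\]

\begin{thm}[Felder--Varchenko]\label{t-coc}
There is a unique map $u\colon G\to N/M$ with $u(gg')=u(g)\cdot g\,u(g')$
whose values on generators are, modulo $M$,
\begin{align*}
u(e_{1,2})&=\Gamma\Bigl(\frac{z-x_2}{x_3},\frac{x_1-x_2}{x_3},
-\frac{x_1}{x_3}\Bigr)^{-1},\\
u(e_{3,2})&=\Gamma\Bigl(\frac z{x_1},\frac{x_2-x_3}{x_1},
\frac{x_3}{x_1}\Bigr),\\
u(t_2)&=\theta_0\Bigl(\frac{z-x_2}{x_1},\frac{x_3}{x_1}\Bigr),
\end{align*}
and $u(e_{i,j})=u(t_j)=1$ for $j\neq2$. The class $\delta_*[u]$ has a
representative $\phi$ whose value on $g=t_1^lt_2^mt_3^k$,
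$g'=t_1^{l'}t_2^{m'}t_3^{k'}$ is $\ex(R(g,g'))$, where
\begin{equation}\label{e-R}
R(g,g')=\frac{km'}2\Bigl(\frac{2z}{x_1}+1-(k+1)\frac{x_3}{x_1}
-(m'+1+2m)\frac{x_2}{x_1}\Bigr).
\end{equation}
The class $c(\delta_*[u])\in H^3(G,\Z)$ restricts to a generator of
$H^3(\Z^3,\Z)\simeq\Z$. In particular $[u]$ and $\delta_*[u]$ are non-trivial.
\end{thm}

Uniqueness holds because a 1-cocycle is determined by its values on
generators. The remaining claims are proved in the next three subsections.

\subsection{Construction of the cocycle}
Let $g=(T,q)$ act on $\R^3$ by $gn=(T^t)^{-1}(n+q)$. This action is
characterized by the identity
\[
x'(gn)-z'=x(n)-z,\qquad\text{where }(z',x')=g(z,x).
\]
It preserves $\Z^3$ and the orientation, and it permutes the walls. Replacing
$A,B,n,p,\gamma,z,x$ by $gA,gB,gn,gp,(T^t)^{-1}\gamma,z',x'$ thus leaves each
factor of \eqref{e-AB} unchanged. Hence
\begin{equation}\label{e-eq}
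g\,\Gamma_{A,B}=\Gamma_{gA,gB}.
\end{equation}
By Lemma \ref{l-fac}, $\Gamma_{A,B}\in N$. For any two walls $A,B$, possibly
parallel or equal, choose a wall $C$ parallel to neither and set
\[
[A,B]=\Gamma_{A,C}/\Gamma_{B,C}\in N/M.
\]

\begin{lemma}\label{l-ind}
The class $[A,B]$ is independent of $C$. If $A$ and $B$ are not parallel, it
is the class of $\Gamma_{A,B}$.
\end{lemma}

\begin{proof}
Let $E$ be a wall such that each of the triples $A,C,E$ and $B,C,E$ has
independent normals. By Corollary \ref{c-three}, in $N/M$,
\[
\frac{\Gamma_{A,E}}{\Gamma_{B,E}}=
\frac{\Gamma_{A,C}\Gamma_{C,E}}{\Gamma_{B,C}\Gamma_{C,E}}=
\frac{\Gamma_{A,C}}{\Gamma_{B,C}}.
\]
The condition on $E$ is that its normal avoid two planes. Every non-zero
rational vector is normal to some wall, and $\Q^3$ is not a union of four
planes. So one $E$ serves for any two choices of $C$. For the second claim,
choose $C$ so that Corollary \ref{c-three} applies to $A,B,C$.
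\end{proof}

Using the same $C$ for three walls, we get $[A,A']\,[A',A'']=[A,A'']$. By
\eqref{e-eq}, $g[A,B]=[gA,gB]$. Now let $W$ be the wall $n_2=\frac12$ and
define
\[
u(g)=[W,gW].
\]
Then $u(gg')=[W,gW]\,[gW,gg'W]=u(g)\cdot g\,u(g')$.

\subsection{The values on generators}
On $\R^3$, the generator $e_{i,j}$ subtracts $n_i$ from $n_j$, and $t_j$ adds 1
to $n_j$. For $j\neq2$ they preserve $W$, so $u(e_{i,j})=u(t_j)=1$. For $j=2$,
the wall $e_{i,2}W$ is $n_i+n_2=\frac12$, and $t_2^mW$ is $n_2=m+\frac12$.

Let $v_1,v_2,v_3$ be the standard basis of $\Z^3$ and let $C$ be the wall
$n_3=\frac12$. In each row of the following table,
$\det(\alpha,\beta,\gamma)=1$ and \eqref{e-frame} holds with
$p=\nu+\frac12(\alpha+\beta+\gamma)$. Thus $\Pi=\{\nu\}$ in Lemma \ref{l-fac}.
\[
\begin{array}{cc|cccc}
A&B&\alpha&\beta&\gamma&\nu\\ \hline
e_{1,2}W&W&-v_1&v_1-v_2&v_3&v_2\\
W&e_{3,2}W&v_2-v_3&v_3&v_1&0\\
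t_2^mW&C&v_2&v_3&v_1&mv_2
\end{array}
\]
The first two rows give the stated values of $u(e_{1,2})^{-1}$ and
$u(e_{3,2})$. Put $y=z/x_1$, $\sigma=x_2/x_1$, $\tau=x_3/x_1$. By the third row
and \eqref{e-diff}, $u(t_1^lt_2^mt_3^k)=[W,t_2^mW]$ is the class of
\begin{equation}\label{e-U}
U(t_1^lt_2^mt_3^k)=
\frac{\Gamma(y,\sigma,\tau)}{\Gamma(y-m\sigma,\sigma,\tau)}
=\prod_{j=1}^m\theta_0(y-j\sigma,\tau).
\end{equation}
For $m<0$, the symbol $\prod_{j=1}^m$ means the inverse of $\prod_{j=m+1}^0$.
The case $m=1$ gives the stated value of $u(t_2)$.

\subsection{The restriction to translations}\label{ss-trans}
Extend \eqref{e-U} to any lift $U\colon G\to N$ of $u$. Then
$\phi(g,g')=U(g)\cdot gU(g')/U(gg')$ represents $\delta_*[u]$. For
translations $g,g'$ as in the theorem,
\[
\phi(g,g')=\prod_{j=1}^{m'}
\frac{\theta_0(y-(m+j)\sigma-k\tau,\tau)}{\theta_0(y-(m+j)\sigma,\tau)}.
\]
Iterating \eqref{e-diff} gives
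\[
\theta_0(y-k\tau,\tau)=
\ex\bigl(\tfrac k2(2y+1-(k+1)\tau)\bigr)\,\theta_0(y,\tau),\qquad k\in\Z,
\]
and summing the exponents over $j$ gives \eqref{e-R}.

The restriction of $c(\delta_*[u])$ to $\Z^3$ is therefore represented by
\[
gR(g',g'')-R(gg',g'')+R(g,g'g'')-R(g,g'),\qquad
g''=t_1^{l''}t_2^{m''}t_3^{k''}.
\]
Since $\phi$ is a cocycle, this polynomial in $y,\sigma,\tau$ is an integer
constant. At $y=\sigma=\tau=0$ it equals
\[
\tfrac12\bigl(k'm''(1-2l)-(k+k')m''+k(m'+m'')-km'\bigr)=-l\,k'm''.
\]
Up to sign, this is the cup product of the three coordinate homomorphisms
$\Z^3\to\Z$. It generates $H^3(\Z^3,\Z)$, the top cohomology group of the
3-torus. This finishes the proof of Theorem \ref{t-coc}. \qed

\end{document}
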